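\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\MG}{\mathfrak{M}^{\mathrm{G}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Normal}[2]{\mathsf{N}(#1,#2)}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\trace}{\mathbf{Tr}}
\DeclareMathOperator{\diag}{\mathbf{diag}}

\begin{document}

\begin{center}
{\bf\LARGE Random linear observations and elliptical constraints:\\[4pt]
A short proof of the minimax characterization}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

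\begin{abstract}
Pathak, Wainwright and Xiao characterized the minimax risk $\M$ for
estimating a vector in an ellipse from its noisy image under a random
linear operator: $\Phi/4 \le \M \le \Phi$, for an explicit functional
$\Phi$. We give a short, self-contained proof with the same constants
and in the same generality. The upper bound is a first-order optimality
condition. The lower bound is an integration by parts, and it holds
already for Gaussian noise. The original statement also has an
intermediate term, the functional at half the radius, which we obtain
only after multiplying the noise covariance by $3/4$. The original
argument derives that intermediate bound for Gaussian noise, where we
show that it is false. For unrestricted noise laws we leave it open in
general.
\end{abstract}

\section{Introduction}

This paper concerns the recovery of a vector $\theta^\star \in \R^d$ from
a random matrix $T_\xi \in \R^{n \times d}$ and a response
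\begin{equation}\label{eqn:model}
y = T_\xi \theta^\star + w .
\end{equation}
The statistician sees the pair $(T_\xi, y)$ but not the noise $w$, and
knows that $\theta^\star$ lies in a given ellipse. The basic example is
random design regression, where the rows of $T_\xi$ are feature vectors.
These rows may be dependent or heavy-tailed, and they need not span
$\R^d$.

Pathak, Wainwright and Xiao~\cite[Theorems 1 and 2]{PWX} identified a
functional that gives the minimax risk of this problem to within a
factor of four, whatever the law of $T_\xi$. Our purpose is to prove
this characterization by elementary means. In doing so we repair an
error in the original proof of the lower bound. The error affects one
intermediate inequality in the statement, and
Section~\ref{sec:intermediate} says exactly what we do and do not
recover.

\subsection{Problem formulation and assumptions}

We keep the setting of~\cite{PWX}. The index $\xi$ has an arbitrary law
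$\mathbb{P}$. We fix a radius $\varrho > 0$ and positive definite
matrices $\Sigma_w \in \R^{n \times n}$ and
$K_e, K_c \in \R^{d \times d}$, and write $\|x\|_A^2 = x^\T A x$. Let
$\mathcal{P}(\Sigma_w)$ be the set of conditional laws
$\nu(\cdot \mid \xi)$ for the noise under which
\[
\E[w \mid \xi] = 0 \quad \text{and} \quad
\E[w w^\T \mid \xi] \preceq \Sigma_w \qquad \text{almost surely.}
\]
The minimax risk is
\[
\M := \inf_{\widehat\theta} \;
\sup_{\|\theta^\star\|_{K_c^{-1}} \le \varrho} \;
\sup_{\nu \in \mathcal{P}(\Sigma_w)}
\E \big\|\widehat\theta(T_\xi, y) - \theta^\star\big\|_{K_e}^2 ,
\]
with the infimum taken over measurable estimators. We write $\MG$ for
the same quantity when $w \sim \Normal{0}{\Sigma_w}$ independently of
$\xi$. Thus $\MG \le \M$.

\subsection{Relations to prior work}

\paragraph{The original argument.}
The functional, the ridge estimator and the conditioned Gaussian priors
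used below all come from~\cite{PWX}; our references are to the arXiv
version. There the upper bound is obtained by optimizing over all
conditionally linear estimators, using matrix inequalities for
pseudoinverses and Ky Fan's min-max theorem. The lower bound passes
through a sufficiency reduction, a family of regularized experiments,
Brown's identity, and a convolution inequality for Fisher information.
We need none of these steps.

\paragraph{Bayesian Cram\'er--Rao bounds.}
Lemma~\ref{lem:information} is a known weighted form of the van Trees
inequality~\cite{vanTrees,GillLevit}, which we prove in the case needed.
Weighted forms appear in Bobrovsky, Mayer-Wolf and Zakai~\cite{BMZ}. Our
formulation follows Young~\cite{Young}, who uses the weight to sharpen
minimax constants and to admit priors that do not vanish at the
boundary. The closest earlier lower bound of this kind is due to Liu,
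Zhang, Chen and Fang~\cite{LZCF}. For regression under covariate shift,
they apply the unweighted inequality to priors on boxes inscribed in the
ellipse, and match it to an upper bound by duality. Their functional
involves the population covariance, and their constant is $1/\pi^2$
rather than $1/4$. The new ingredient here is Lemma~\ref{lem:prior},
which selects a prior and a weight that give $1/4$ for every ellipse.

\paragraph{Fixed design results.}
For deterministic operators, the near-optimality of linear estimators is
well established~\cite{Pinsker,DLM,JN}, as is the description of minimax
linear rules as Bayes rules for a least favorable
covariance~\cite{Pilz}. Our use of a first-order condition is the device
behind the equivalence theorem of optimal design~\cite{KW}. The
counterexample in Section~\ref{sec:intermediate} is an instance of the
second-order theory of the bounded normal mean, due to
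Bickel~\cite{Bickel} and Levit~\cite{Levit}.

\section{Main results}\label{sec:main}

We first state the two bounds, and then compare the lower bound with its
counterpart in~\cite{PWX}.

\subsection{Upper and lower bounds}

Both bounds are expressed through the functional
\begin{equation}\label{eqn:functional}
\Phi(\varrho, \Sigma_w) := \sup \Big\{
\E \trace\big( K_e (\Omega^{-1} + T_\xi^\T \Sigma_w^{-1} T_\xi)^{-1} \big)
\; : \; \Omega \succ 0, \ \trace(K_c^{-1} \Omega) \le \varrho^2 \Big\}.
\end{equation}
We denote the objective in this supremum by $\phi(\Omega)$.

\begin{theorem}[Upper bound]\label{thm:upper}
For every law of $T_\xi$, we have $\M \le \Phi(\varrho, \Sigma_w)$.
\end{theorem}
\noindent The proof is given in Section~\ref{sec:proof-upper}.

\begin{theorem}[Lower bound]\label{thm:lower}
For every law of $T_\xi$, we have
\begin{equation}\label{eqn:lower}
\M \;\ge\; \MG \;\ge\;
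\Phi\big(\tfrac{\varrho}{2}, \tfrac34 \Sigma_w\big)
\;\ge\; \tfrac14 \, \Phi(\varrho, \Sigma_w).
\end{equation}
\end{theorem}
\noindent The proof is given in Section~\ref{sec:proof-lower}.

\subsection{The intermediate term in the lower bound}
\label{sec:intermediate}

Theorem~\ref{thm:upper} is exactly Theorem~1 of~\cite{PWX}. Theorem~2
of that paper has the same two ends as~\eqref{eqn:lower}, but it links
them through the inequality
\begin{equation}\label{eqn:original}
\M \ge \Phi\big(\tfrac{\varrho}{2}, \Sigma_w\big).
\end{equation}
\emph{We do not prove~\eqref{eqn:original} in general}; our middle term
is smaller, by a factor of at most $4/3$. The argument in
Section~4.2 of~\cite{PWX} does not prove it either. That argument
concludes that $\MG \ge \Phi(\varrho/2, \Sigma_w)$, which part~(b) below
refutes.

\begin{proposition}[Shrinking the radius alone]\label{prop:radius}
\leavevmode
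\begin{enumerate}
\item[(a)] For every law of $T_\xi$, we have
$\MG \ge \Phi(\varrho/\pi, \Sigma_w)$.
\item[(b)] The constant $\pi$ is optimal. If $n = d = 1$ and
$T_\xi = \Sigma_w = K_e = K_c = 1$, then for each $\kappa \in (0, \pi)$
we have $\MG < \Phi(\varrho/\kappa, \Sigma_w)$ for all large $\varrho$.
\item[(c)] If $d = 1$, then $\M = \Phi(\varrho, \Sigma_w)$ for every law
of $T_\xi$.
\end{enumerate}
\end{proposition}
\noindent The proof is given in Appendix~\ref{app:radius}. Part~(a)
adapts the argument of~\cite{LZCF}.

The faulty step is Step~4 in Section~4.2.3 of~\cite{PWX}. It applies the
convolution inequality for Fisher information to a Gaussian law
conditioned on the ellipse, and computes the information of that law
from the gradient in the interior. The density jumps at the boundary, so
the inequality does not apply. We keep the same family of priors and
remove the jump with a weight. Part~(c) shows that the example in~(b) is
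no counterexample to~\eqref{eqn:original} itself, since the noise law in
$\M$ may be non-Gaussian and may vary with $\theta^\star$.

\section{Consequences}\label{sec:consequences}

The factor $1/4$ improves to $1 - o(1)$ in two regimes that are also
considered in~\cite{PWX}. The first is that of a large radius.

\begin{corollary}\label{cor:radius}
Suppose that $T_\xi^\T \Sigma_w^{-1} T_\xi$ is almost surely invertible,
with integrable inverse. Then both $\M$ and $\MG$ are
$(1 - o(1)) \, \Phi(\varrho, \Sigma_w)$ as $\varrho \to \infty$.
\end{corollary}
\noindent Indeed, $\Phi$ is then positive, nondecreasing and bounded as
a function of $\varrho$. Hence the bounds in Theorem~\ref{thm:upper} and
Proposition~\ref{prop:radius}(a) have the same positive limit.

The second regime is that of a covariance $\Omega$ spread over many
directions.

\begin{corollary}\label{cor:spread}
Let $\Omega$ be feasible in~\eqref{eqn:functional}, let
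$\omega_1, \dots, \omega_d$ be the eigenvalues of
$\varrho^{-2} K_c^{-1} \Omega$, and put
$\eta := (\sum_i \omega_i^2)^{1/3}$. Then
\[
\MG \ge \frac{\phi(\Omega)}{(1 + \eta)(1 + 6\eta)} .
\]
If $\max_i \omega_i \le 1/10$, then also $\MG \ge \phi(\Omega/4)$.
\end{corollary}
\noindent The proof is given in Appendix~\ref{app:spread}. The last
claim yields~\eqref{eqn:original} whenever the supremum
$\Phi(\varrho/2, \Sigma_w) = \sup_\Omega \phi(\Omega/4)$ is approached
by such matrices.

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower}}

This section uses nothing from Sections~\ref{sec:intermediate}
and~\ref{sec:consequences}. We begin by normalizing. Put
$L := \varrho K_c^{1/2}$, and replace
$(\theta^\star, y, T_\xi, K_e, \Omega)$ by
\[
L^{-1} \theta^\star, \qquad \Sigma_w^{-1/2} y, \qquad
T := \Sigma_w^{-1/2} T_\xi L, \qquad K := L K_e L, \qquad
L^{-1} \Omega L^{-1}.
\]
This preserves the risks and the functionals, and reduces us to the case
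$\varrho = 1$, $K_c = I_d$, $\Sigma_w = I_n$. The parameter set is now
the Euclidean unit ball $B$. With $Q := T^\T T$, we have
\[
\phi(\Omega) = \E \trace\big(K (\Omega^{-1} + Q)^{-1}\big), \qquad
\Phi := \Phi(1, I_n) =
\sup\{\phi(\Omega) : \Omega \succ 0, \ \trace \Omega \le 1\}.
\]

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:proof-upper}

Fix $\varepsilon > 0$, and let $\Omega$ maximize $\phi$ over the compact
convex set
$\{\varepsilon I + \Gamma : \Gamma \succeq 0, \ \trace \Gamma \le 1\}$.
Put $C := (\Omega^{-1} + Q)^{-1}$. Since $0 \prec C \preceq \Omega$ for
every $Q$, we may differentiate under the expectation, which gives
\[
H := \nabla \phi(\Omega) = \Omega^{-1} \E[C K C] \, \Omega^{-1} \succeq 0 .
\]
For each $\theta \in B$, the matrix $\varepsilon I + \theta\theta^\T$
belongs to our convex set. First-order optimality therefore yields
\begin{equation}\label{eqn:first-order}
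\theta^\T H \theta \le \trace\big(H(\varepsilon I + \theta\theta^\T)\big)
\le \trace(H \Omega) = \E \trace(K C \Omega^{-1} C).
\end{equation}
When the parameter is $\theta$, the ridge estimator
$\widehat\theta := C T^\T y$ has error $C T^\T w - C \Omega^{-1} \theta$.
Given $\xi$, the noise is centered with covariance at most $I_n$, and so
\[
\E \|\widehat\theta - \theta\|_K^2
\le \theta^\T H \theta + \E \trace(K C Q C)
\overset{\eqref{eqn:first-order}}{\le}
\E \trace\big(K C (\Omega^{-1} + Q) C\big) = \phi(\Omega).
\]
Finally, $\trace \Omega \le s := 1 + d\varepsilon$, whence
$\phi(\Omega) \le s \, \phi(\Omega/s) \le s \, \Phi$. Letting
$\varepsilon \to 0$ proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:proof-lower}

Call $(p, a)$ a \emph{weighted prior} if $p$ is a probability density
vanishing outside $B$, and $a \colon \R^d \to \R$ is a Lipschitz function
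with $\int a = 1$ that vanishes wherever $p$ does. Define
\[
c(p, a) := \int_{p > 0} \frac{a^2}{p} \qquad \text{and} \qquad
\cI(p, a) := \int_{p > 0} \frac{\nabla a \, \nabla a^\T}{p} .
\]

\begin{lemma}[Weighted van Trees inequality]\label{lem:information}
If some weighted prior has $c(p, a) \le c$ and $\cI(p, a) \preceq J$,
where $J \succ 0$, then $\MG \ge \E \trace\big(K (J + c Q)^{-1}\big)$.
\end{lemma}

\begin{lemma}\label{lem:prior}
For each $\Omega \succ 0$ with $\trace \Omega \le 1$, there is a weighted
prior with $c(p, a) \le \frac43$ and $\cI(p, a) \preceq 4 \Omega^{-1}$.
\end{lemma}

Together the lemmas show that, for each such $\Omega$,
\[
\MG \ge \E \trace\big(K (4\Omega^{-1} + \tfrac43 Q)^{-1}\big)
\ge \tfrac14 \, \phi(\Omega).
\]
The supremum of the middle term over $\Omega$ is
$\Phi(\frac12, \frac34 I_n)$, so Theorem~\ref{thm:lower} follows. It
remains to prove the lemmas.

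\subsubsection{Proof of Lemma~\ref{lem:information}}

Fix an estimator and a value of $T$. Draw $\theta \sim p$ and
$w \sim \Normal{0}{I_n}$ independently, and put $y := T\theta + w$,
$e := \widehat\theta(T, y) - \theta$ and $C := (J + cQ)^{-1}$. We show
that $\E\|e\|_K^2 \ge \trace(KC)$. The prior does not depend on $T$, so
averaging this bound over $T$ gives the lemma.

We may assume that $\E \|e\|_2^2 < \infty$. The random vector
\[
U := \frac{\nabla a(\theta) + a(\theta) \, T^\T w}{p(\theta)}
\qquad \text{satisfies} \qquad
\E[U U^\T] = \cI(p, a) + c(p, a) \, Q \preceq C^{-1}.
\]
Let $\gamma$ be the standard Gaussian density on $\R^n$. The product of
$U$ and the joint density $p(\theta) \gamma(y - T\theta)$ equals
$\nabla_\theta [a(\theta) \gamma(y - T\theta)]$ almost everywhere. (On
$\{p = 0\}$, recall that $\nabla a = 0$ almost everywhere on
$\{a = 0\}$.) Since $e U^\T$ is integrable and $a$ has compact support,
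we may integrate by parts in $\theta$ for each fixed $y$:
\[
\E[e U^\T]
= \iint (\widehat\theta(T, y) - \theta) \,
\nabla_\theta [a(\theta) \gamma(y - T\theta)]^\T \, \ud\theta \, \ud y
= I_d \iint a(\theta) \gamma(y - T\theta) \, \ud\theta \, \ud y = I_d .
\]
Expanding $\|e - CU\|_K^2 \ge 0$ now gives
\[
\E \|e\|_K^2 \ge 2 \E[e^\T K C U] - \E \|C U\|_K^2
\ge 2 \trace(KC) - \trace(KC),
\]
as required. \qed

\subsubsection{Proof of Lemma~\ref{lem:prior}}\label{sec:proof-prior}

After a rotation, $\Omega = \diag(\omega_1, \dots, \omega_d)$. For a
parameter $t \ge 0$, let
\[
p(\theta) \propto e^{-t \, \theta^\T \Omega^{-1} \theta / 2} \,
\mathbf{1}_B(\theta), \qquad f(\theta) := 1 - \|\theta\|_2^2 .
\]
Put $m := \E_p f$ and $v := \E_p f^2$, and take $a := f p / m$. This is a
weighted prior, because $f$ vanishes on the boundary of $B$, and
$c(p, a) = v / m^2$.

\paragraph{Step 1: Bounding the information in terms of $m$ and $v$.}
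Inside $B$ we have
$\partial_i a / p = -(2 + t f / \omega_i) \, \theta_i / m$. By symmetry
under sign changes of the coordinates, $\cI = \cI(p, a)$ is diagonal.
For $k = 1, 2$, the identity $\int_B \partial_i (\theta_i f^k p) = 0$
reads
\begin{equation}\label{eqn:parts}
\E_p f^k = 2k \, \E_p[\theta_i^2 f^{k-1}]
+ \frac{t}{\omega_i} \, \E_p[\theta_i^2 f^k].
\end{equation}
Expanding the square and using the case $k = 2$, we find
\begin{equation}\label{eqn:diagonal}
m^2 \omega_i \, \cI_{ii}
= \omega_i \E_p\big[(2 + t f / \omega_i)^2 \theta_i^2\big]
= 4 \omega_i \E_p \theta_i^2 + t v .
\end{equation}
Next multiply the case $k = 1$ by $\omega_i$ and sum over $i$. Since
$\sum_i \omega_i \le 1$ and $\sum_i \theta_i^2 = 1 - f$, we obtain
$2 \sum_i \omega_i \E_p \theta_i^2 \le m - t(m - v)$. Each term of this
sum is nonnegative, so~\eqref{eqn:diagonal} gives
\[
\omega_i \, \cI_{ii} \le \frac{2}{m} + \frac{t \, (3v - 2m)}{m^2}.
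\]
It therefore suffices to find $t \ge 0$ for which
\begin{equation}\label{eqn:goal}
m \ge \tfrac12, \qquad t \, (3v - 2m) \le 0, \qquad v \le \tfrac43 m^2 .
\end{equation}

\paragraph{Step 2: Choosing $t$.}
If $d \le 2$, take $t = 0$, so that $p$ is uniform. Then $(m, v)$ is
$(\frac23, \frac{8}{15})$ for $d = 1$ and $(\frac12, \frac13)$ for
$d = 2$, and~\eqref{eqn:goal} holds.

If $d \ge 3$, let $g \sim \Normal{0}{\Omega}$ and $X := \|g\|_2^2$, and
define
\[
G(s) := \E (s - X)_+ = \int_0^s \Prob(X \le u) \, \ud u .
\]
We have $G(s) \le s$, and $G(s) = O(s^{1 + d/2})$ because $g$ has a
bounded density. So the positive function $G(s)/s^2$ tends to zero at
both ends of $(0, \infty)$. Let $t$ be a maximizer. Then
\[
t \, G'(t) = 2 G(t), \qquad \text{and} \qquad
G(s) \le (s/t)^2 \, G(t) \quad \text{for all } s > 0.
\]
Now $p$ is the law of $g / \sqrt{t}$ conditioned on the event
$\{X \le t\}$, which has probability $G'(t)$. Hence
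\[
m = \frac{G(t)}{t \, G'(t)} = \frac12, \qquad
v = \frac{\E (t - X)_+^2}{t^2 \, G'(t)}
= \frac{2 \int_0^t G(s) \, \ud s}{2 t \, G(t)} \le \frac13 ,
\]
and~\eqref{eqn:goal} holds again. \qed

\section{Discussion}

The randomness of the operator plays almost no part in either proof. In
the upper bound it enters through a single averaged matrix $H$, which is
both the gradient of $\phi$ and the quadratic form of the squared bias.
In the lower bound one prior serves all operators at once, so we can
condition on $T_\xi$. Neither proof inverts $Q$, which is why singular
designs need no separate treatment.

We leave open whether~\eqref{eqn:original} holds for every problem with
$d \ge 2$. By Proposition~\ref{prop:radius}(b), Gaussian noise does not
suffice for a general proof. By Corollary~\ref{cor:spread}, the only
difficulty lies in covariances $\Omega$ that spend more than a tenth of
the trace budget on one direction.

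\appendix

\section{Proofs from Sections~\ref{sec:main} and~\ref{sec:consequences}}

Except in the proof of Proposition~\ref{prop:radius}(b), we work in the
normalized problem, with $\Omega = \diag(\omega_1, \dots, \omega_d)$ and
$\sum_i \omega_i \le 1$.

\subsection{Proof of Proposition~\ref{prop:radius}}\label{app:radius}

\paragraph{Part (a).}
The box $\prod_i [-\sqrt{\omega_i}, \sqrt{\omega_i}]$ lies in $B$. On
this box take
\[
a(\theta) = p(\theta) = \prod_{i=1}^d \frac{1}{\sqrt{\omega_i}}
\cos^2\Big(\frac{\pi \theta_i}{2\sqrt{\omega_i}}\Big),
\]
and let both functions vanish elsewhere. Then $c(p, a) = 1$ and
$\cI(p, a) = \pi^2 \Omega^{-1}$. Apply Lemma~\ref{lem:information} and
take the supremum over $\Omega$.

\paragraph{Part (b).}
Fix $k \in (\kappa, \pi)$. Let $\psi$ be a compactly supported $C^1$
function with $\psi(x) = k \tan(kx/2)$ on $[-1, 1]$. Then
$h := \psi^2 - 2\psi'$ is bounded, uniformly continuous, and equal to
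$-k^2$ on $[-1, 1]$. By Gaussian integration by parts, the estimator
$\widehat\theta := y - \varrho^{-1} \psi(y/\varrho)$ has risk
\[
\E (\widehat\theta - \theta)^2
= 1 + \frac{1}{\varrho^2} \E h\Big(\frac{\theta + w}{\varrho}\Big)
= 1 - \frac{k^2 + o(1)}{\varrho^2}
\]
as $\varrho \to \infty$, uniformly over $|\theta| \le \varrho$. On the
other hand,
$\Phi(\varrho/\kappa, 1) = (1 + \kappa^2/\varrho^2)^{-1}
\ge 1 - \kappa^2/\varrho^2$.

\paragraph{Part (c).}
Here $T$ is a vector, $Q = \|T\|_2^2$, and $\Phi = K \E (1 + Q)^{-1}$.
Let $\theta$ be uniform on $\{-1, 1\}$. If $Q = 0$, take $w = 0$; the
posterior variance of $\theta$ is then $1$. Otherwise put
$b := \sqrt{1 + 1/Q}$, draw $\zeta \in \{-1, 1\}$ with conditional mean
$\theta / b$, and take $w := (b\zeta - \theta) T$. Given $(\theta, \xi)$,
this noise is centered with covariance $T T^\T / Q \preceq I_n$. The
observation is $y = b \zeta T$, so the posterior mean of $\theta$ is
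$\zeta / b$ and its posterior variance is $1 - b^{-2} = (1 + Q)^{-1}$.
Thus $\M \ge \Phi$, and Theorem~\ref{thm:upper} gives equality. \qed

\subsection{Proof of Corollary~\ref{cor:spread}}\label{app:spread}

Use the construction of Section~\ref{sec:proof-prior} with any $t > 1$.
Under the unconditioned law $\Normal{0}{\Omega/t}$, the function $f$ has
mean $\mu \ge 1 - 1/t$ and variance $2\eta^3/t^2$. If $q \le 1$ is the
mass that this law gives to $B$, then $q m \ge \mu$,
$q v \le \mu^2 + 2\eta^3/t^2$ and $q \E_p \theta_i^2 \le \omega_i / t$.
Therefore
\begin{equation}\label{eqn:crude}
\frac{v}{m^2} \le 1 + \frac{2\eta^3}{(t-1)^2}
\qquad \text{and} \qquad
\frac{\E_p \theta_i^2}{v} \le \frac{\E_p \theta_i^2}{m^2}
\le \frac{t \, \omega_i}{(t-1)^2}.
\end{equation}
Take $t = 1 + \eta$. By~\eqref{eqn:diagonal},~\eqref{eqn:crude} and
$\omega_i^2 \le \eta^3$, both $c(p, a)$ and $\omega_i \cI_{ii}$ are at
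most $(1 + \eta)(1 + 6\eta)$. Lemma~\ref{lem:information} gives the first
claim.

For the second claim, take $t = 3/2$ and use the weighted prior
$(\tilde p, \tilde p)$, where $\tilde p := f^2 p / v$. It has
$c(\tilde p, \tilde p) = 1$ and a diagonal information matrix.
By~\eqref{eqn:parts} with $k = 2$, followed by~\eqref{eqn:crude},
\[
\omega_i \, \cI(\tilde p, \tilde p)_{ii}
= \frac{\omega_i}{v} \E_p\big[(4 + t f/\omega_i)^2 \theta_i^2\big]
\le \frac{16 \, \omega_i \E_p \theta_i^2}{v} + 2t
\le 96 \, \omega_i^2 + 3 \le 4 .
\]
Lemma~\ref{lem:information} then gives $\MG \ge \phi(\Omega/4)$. \qed

\end{document}
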